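\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Alemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{step}{Step}
\newcommand{\ur}{\underline r}

\title{Nonexistence of Adversarial Equilibria in Costly Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper revisits the two-sender game with misreporting costs of
\citet{vaccari2023}, whose main theorem asserts that adversarial equilibria
always exist, are essentially unique, and are robust to noise. The existence
claim is false, so the theorem cannot be proved at full strength. I show that
no specification of the model has an adversarial equilibrium. Uniqueness and
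robustness therefore hold only vacuously. The description of the senders'
behavior against a given decision rule is correct, and I give a short proof
of it.
\end{abstract}

\section{Introduction}

When two informed parties contradict each other, can a rational decision maker
side with the one who makes the stronger claim? \citet{vaccari2023} studies
this question in a game where two senders with opposed interests can lie at a
cost. In his \emph{adversarial equilibria}, strengthening a claim always moves
the decision maker's assessment of conflicting reports in that claim's
direction. His Theorem~1 states that such equilibria (i) always exist, (ii) are
essentially unique, and (iii) are robust to noise, up to equivalence.

My aim was to simplify the proof of that theorem. This cannot be done, because
part (i) is false. The failure is visible in the original paper's own example.
There, the decision maker is supposed to follow the more extreme of two
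conflicting reports. Yet in every state $\theta\neq0$ where conflict occurs,
the more extreme report points the wrong way with conditional probability
$\frac12+|\theta|$. She gains by following the less extreme one.
Section~\ref{sec:example} gives the calculation, which can be read on its own.

The main result of this paper is that adversarial equilibria never exist,
whatever the prior, the payoffs, and the misreporting costs. Parts (ii) and
(iii) are then true only because they concern an empty set.

I also prove the part of the original analysis that survives. If the decision
maker's rule is held fixed, then the senders have an essentially unique
equilibrium, and it is the one Vaccari describes. His derivation takes eleven
lemmata on cutoffs, supports, and atoms, followed by three steps based on
first-order conditions. Here it takes two short lemmata and no
differentiation. No proof below relies on a result from the original paper or
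from contest theory.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets out
the game. Section~\ref{sec:contest} solves the senders' problem, and
Section~\ref{sec:ae} turns to the decision maker. Section~\ref{sec:ext}
contains the example and locates the error, and Section~\ref{sec:end} sums up.
The proofs are in Appendix~\ref{sec:app}.

\section{Related Literature}\label{sec:lit}

The closest work is \citet{vaccari2023}.\footnote{Definitions and numbering
follow the arXiv version, which is the text I examined. The abstract of the
journal version makes the same three claims.} The model, the solution concept,
the swing function, the example, and the formulas in
Proposition~\ref{prop:senders} are his, as is the analogy with all-pay
contests. His notion of robustness comes from \citet{battaglini2002}.
\citet[Proposition~1]{sanesi2026} restate his theorem and use it as the
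competitive benchmark in a welfare comparison. Their primitives satisfy the
assumptions below, so the nonexistence result applies to that restatement too.
I know of no other proof of the theorem and of no earlier correction.

This paper also draws on the theory of all-pay contests with complete
information \citep{hillman1989,baye1996,siegel2009}. For a fixed rule and
state, the senders play a contest with a head start, a class studied by
\citet{siegel2014}. I claim no novelty for the form of its equilibrium.
Lemma~\ref{lem:bottom} adapts the idea of the Zero Lemma in \citet{siegel2009}:
some contestant has best replies that almost never win. I apply that idea to
every upper tail of the strategies, which removes the need for a separate study
of gaps and interior atoms.

\section{The Model}\label{sec:model}

\noindent{\bf Setup and timeline.} A state $\theta\in\mathbb R$ is drawn from a
density $f$ with full support. Senders 1 and 2 see it and simultaneously choose
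reports $r_1,r_2\in\mathbb R$, randomizing independently. The decision maker
($dm$) sees only the reports and chooses $\oplus$ or $\ominus$. The opponent of
sender $j$ is $-j$.

\medskip\noindent{\bf Payoffs.} Player $i$ gets $0$ from $\ominus$ and
$u_i(\theta)$ from $\oplus$. Each $u_i$ is weakly increasing, negative below a
threshold $\tau_i$, and positive above it, where
$-\infty\le\tau_1<\tau_{dm}=0<\tau_2\le\infty$. The $u_i$ may be discontinuous.

\medskip\noindent{\bf Misreporting costs.} Sender $j$ also pays
$C_j(r_j,\theta)$. The function $C_j$ is continuous and vanishes at
$r_j=\theta$. It increases strictly as the report moves away from the state,
and as the state moves away from the report.\footnote{I absorb Vaccari's
constant $k_j$ into $C_j$. He also assumes differentiability, which I do not
need.} The \emph{reaches} in state zero are the reports $\bar r>0>\ur$ with
$C_1(\bar r,0)=u_1(0)$ and $C_2(\ur,0)=-u_2(0)$. As in the original model, they
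are assumed to exist.

\subsection{Solution Concepts}

All strategies and beliefs are measurable. Let $U(r_1,r_2)$ be the posterior
expectation of $u_{dm}$, and let $\beta(r_1,r_2)\in\{\oplus,\ominus\}$ be the
decision maker's \emph{rule}. In a perfect Bayesian equilibrium, the senders
play a Nash equilibrium given $\beta$ in each state, and beliefs are a
conditional distribution of the state given the reports. The rule selects
$\oplus$ exactly when $U\ge0$, which incorporates Vaccari's tie-breaking
convention.

\begin{definition}[\citealp{vaccari2023}]
A perfect Bayesian equilibrium is adversarial if
\begin{itemize}
\item[]{\rm(wM)} $U$ is weakly increasing in each report;
\item[]{\rm(sM)} both partial derivatives of $U$ are positive on
$R=[0,\bar r)\times(\ur,0]$;
\item[]{\rm(Dom)} $U(0,0)=U(\bar r,\ur)=0$.
\end{itemize}
\end{definition}

I use Bayes' rule only in the following form. If $A$ is a set of report pairs
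that arises only from a bounded set of states, then
\begin{equation}\label{eq:bayes}
\mathbb E\big[u_{dm}(\theta)\mathbf 1_A\big]
=\mathbb E\big[U(r_1,r_2)\mathbf 1_A\big].
\end{equation}
Nothing therefore depends on a convention for conditioning on null events.

\section{The Senders' Contest}\label{sec:contest}

This section holds the rule fixed. Call a rule \emph{monotone} if raising a
report never turns $\oplus$ into $\ominus$. Under a monotone rule, the truth
strictly dominates every lower report when $u_j(\theta)\ge0$, and every higher
report when $u_j(\theta)\le0$. I discard these dominated reports throughout.

\begin{definition}
A monotone rule $\beta$ is a swing rule on $[0,X]$, $X>0$, if there is a
continuous, strictly decreasing function $s$ on $[0,X]$ with $s(0)=0$ such
that, for $t\in[0,X]$, $\beta(t,r_2)=\oplus$ if and only if $r_2\ge s(t)$.
\end{definition}

Fix such a rule. Extend $s$ to a decreasing bijection of $\mathbb R$; the
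extension serves only to label reports. The \emph{levels} of the two reports
are $t_1=r_1$ and $t_2=s^{-1}(r_2)$.

Let $J$ be the set of states in $(s(X),X)$ with $u_1(\theta)>0>u_2(\theta)$,
and fix $\theta\in J$. A sender \emph{wins} if his preferred alternative is
chosen. After a positive affine transformation, his payoff from level $t$ is
his probability of winning minus $c_j(t)$, where
\[
c_1(t)=\frac{C_1(t,\theta)}{u_1(\theta)},\qquad
c_2(t)=\frac{C_2(s(t),\theta)}{|u_2(\theta)|}.
\]
For undominated reports, that is, for $r_2\le\theta\le r_1$, the rule
says:\footnote{For $t_1\in[0,X]$ this is the definition. If $t_1>X\ge t_2$, use
monotonicity and $\beta(X,r_2)=\oplus$. If $t_1<0$, then $r_2<0$ and $t_2>0$;
use monotonicity and $\beta(0,r_2)=\ominus$.}
\begin{equation}\label{eq:high}
\text{unless both levels exceed $X$, sender 1 wins if and only if }t_1\ge t_2.
\end{equation}
Let $m=\max\{\theta,s^{-1}(\theta)\}\in[0,X)$ be the higher of the two truthful
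levels. It belongs to the \emph{leader} $\ell$, who is sender 1 if $\theta\ge0$
and sender 2 otherwise. Both costs are continuous and strictly increasing on
$[m,\infty)$, and $c_\ell(m)=0$. Define
\[
T=\{t\in[m,X): c_1(t)<1\text{ and }c_2(t)<1\}.
\]
Given a Nash equilibrium in state $\theta$, write $v_j$ for sender $j$'s payoff
and $F_j$ for the distribution function of his level. The truth is free, so
$v_j\ge0$. The following lemma drives both results of the paper.

\begin{lemma}\label{lem:indiff}
In every Nash equilibrium in a state $\theta\in J$,
\begin{equation}\label{eq:indiff}
F_{-j}(t)=v_j+c_j(t)\qquad\text{for all }t\in T\text{ and }j\in\{1,2\}.
\end{equation}
If $m\in T$, then almost surely every lie has level above $m$, so that sender
$j$ is truthful with probability $F_j(m)$.
\end{lemma}

The rules considered by Vaccari have $X=\bar r$ and $s(\bar r)=\ur$. For these
rules the lemma determines the strategies. Call a state \emph{contested} if it
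lies in $J$ and $c_{-\ell}(m)<1$, so that the trailing sender can catch up for
less than the value of winning.

\begin{proposition}\label{prop:senders}
Fix a swing rule on $[0,\bar r]$ with $s(\bar r)=\ur$. In every state the
following is a Nash equilibrium of the senders' game. In all states but at most
one, it is the only Nash equilibrium.
\begin{itemize}
\item[i)] If the state is not contested, both senders are truthful.
\item[ii)] If it is contested, let $M\in(m,\bar r]$ solve $c_{-\ell}(M)=1$. Then
\begin{equation}\label{eq:strat}
F_\ell(t)=c_{-\ell}(t),\qquad F_{-\ell}(t)=1-c_\ell(M)+c_\ell(t)
\qquad(m\le t\le M),
\end{equation}
and sender $j$ puts the mass $F_j(m)$ on the truth.
\end{itemize}
\end{proposition}

Written in terms of reports, these are the strategies in parts i)--iii) of
Proposition~2 in \citet{vaccari2023}. The proof here replaces his Lemmata
A.2--A.12 and Steps 1--3.

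\section{Adversarial Equilibria}\label{sec:ae}

Existence would require a swing rule that is optimal against the strategies it
induces, with beliefs satisfying (wM), (sM), and (Dom). There is none.

\begin{theorem}\label{th:main}
No game satisfying the assumptions of Section~\ref{sec:model} has an
adversarial equilibrium.
\end{theorem}

Part (i) of Vaccari's Theorem~1 thus fails for every specification. Parts (ii)
and (iii), read as statements about all adversarial equilibria, hold vacuously.
The stronger reading of (iii) in his accompanying footnote, that a robust
adversarial equilibrium always exists, is false.

To see why, consider two events. In the first, sender 1 makes a barely positive
report and sender 2 a distinctly negative one. In the second, the roles are
reversed. Conditions (sM) and (Dom) require $U\le-\delta$ on the first event
and $U\ge\delta$ on the second, for a margin $\delta>0$ that does not shrink as
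the weak report approaches zero. But a weak report is made only in states near
zero. In other states it is either dominated or a lie that cannot change the
decision. If $u_{dm}$ is continuous at zero, then $U$ must be near zero on both
events. Since Lemma~\ref{lem:indiff} gives the events positive probability,
this is already a contradiction.

If $u_{dm}$ jumps at zero, the relative likelihood of positive and negative
states matters. By \eqref{eq:indiff}, the probability that sender 1 makes a
weak report is governed by sender 2's cost of overtaking it, and that cost
rises with the state. A weak positive report is therefore, if anything, better
news about $\oplus$ than a weak negative one. Adversarial beliefs require the
opposite.

\section{An Example and Extensions}\label{sec:ext}

\subsection{Example: Linear Costs}\label{sec:example}

Take the example in Appendix~B.2 of \citet{vaccari2023}. The prior is
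symmetric, $u_1=1$, $u_2=-1$, $u_{dm}(\theta)$ is the sign of $\theta$, and
$C_j(r,\theta)=|r-\theta|$. The proposed rule has $s(t)=-t$. In a state
$\theta\in(0,\frac12)$, each sender is truthful with probability $2\theta$.
Otherwise sender 1 reports uniformly on $(\theta,1-\theta)$ and sender 2
uniformly on $(\theta-1,-\theta)$. Negative states are symmetric, and both
senders are truthful when $|\theta|\ge\frac12$. These strategies agree with
Proposition~\ref{prop:senders}.

In a state $\theta\in(0,\frac12)$, the reports have opposite signs exactly when
sender 2 lies. His lie always beats a truthful opponent, and it beats a lying
opponent half of the time. Conditional on conflict, the decision is therefore
wrong with probability
\[
2\theta+\tfrac12(1-2\theta)=\tfrac12+\theta.
\]
Suppose the decision maker reverses her choice whenever the reports have
opposite signs. Her probability of being right rises by
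$2|\theta|(1-2|\theta|)$ in each state with $0<|\theta|<\frac12$, and is
unchanged when $|\theta|\ge\frac12$. The proposed profile is thus not even a
Bayesian Nash equilibrium.

\subsection{Discussion and Extensions}

\noindent{\bf Where the original proof fails.} Step~7 of \citet{vaccari2023}
infers existence from the senders' optimality and from an equation meant to
make the decision maker indifferent along the curve $r_2=s(r_1)$. It does not
check the sign of $U$ on either side of the curve. In the example, consider the
reports $(x,-z)$ with $0<x<z<1-x$. Two lies can produce them in the states
$|\theta|<x$, with weight $f(\theta)\,d\theta$, and these states cancel by
symmetry. One truth and one lie produce them in the state $\theta=x$, with
weight $2xf(x)$. So $U(x,-z)>0$ wherever $f(x)>0$, although the rule selects
$\ominus$.

\medskip\noindent{\bf Ignoring truthful reports.} Vaccari's Step~4 drops, along
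the curve, the terms in which exactly one sender is truthful. Dropping them
everywhere does not rescue the construction. In the example it gives $U=0$
throughout $(0,1)\times(-1,0)$, contrary to (sM). Nor does the resulting
equation always define a swing function. If sender 2's cost in the example is
halved, then $\bar r=1$, $\ur=-2$, and the equation reads
\[
\int_{\max\{r_2,\,r_1-1\}}^{\min\{r_1,\,r_2+2\}}
u_{dm}(\theta)f(\theta)\,d\theta=0 .
\]
It requires $\min\{r_1,r_2+2\}=\min\{-r_2,1-r_1\}$. For every
$r_2\in(-\frac32,-\frac12)$, the only solution in $[0,1]$ is $r_1=\frac12$. No
continuous $s$ running from $0$ to $-2$ can satisfy it.

\medskip\noindent{\bf Randomized decisions.} In the example of
Section~\ref{sec:example}, partial revelation is an equilibrium outcome if (sM)
is dropped and the decision maker may randomize when indifferent. Let her
choose $\oplus$ with probability $\frac12+r_1+r_2$, truncated to $[0,1]$. Let
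the senders report $(|\theta|,-|\theta|)$ if $|\theta|\le\frac14$, and the
truth otherwise.\footnote{The rule is a difference-form contest as in
\citet{che2000}. The reports resemble the jamming strategies of
\citet{minozzi2011}.} A lie of size $d$ moves the probability by at most $d$,
so the truth is always a best reply, and the prescribed lies exactly break
even. Choose beliefs with $U=0$ if $|r_1+r_2|\le\frac12$, and with $U$ equal to
the sign of $r_1+r_2$ otherwise. These values agree with Bayes' rule on path,
make the rule optimal, and satisfy (wM) and (Dom). I do not claim that this
equilibrium is unique or robust.

\section{Concluding Remarks}\label{sec:end}

The strategies in \citet{vaccari2023} correctly describe senders who face a
decision maker committed to a swing rule. They cannot be completed to an
adversarial equilibrium, and neither can any other strategies. Applications
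that use them need either a commitment assumption or a different solution
concept. I leave open whether some weaker restriction on beliefs delivers
existence, uniqueness, and robustness in the general model.

\appendix
\section{Appendix}\label{sec:app}

\subsection{Supporting Lemmata}

\begin{Alemma}\label{lem:bottom}
Fix a monotone rule, a state with $u_1>0>u_2$, and mixed strategies for the
senders. Let $B_1$ and $B_2$ be Borel sets of reports, not both empty. Then for
some $j$ the set $B_j$ is nonempty and
\[
\inf_{r\in B_j}\Pr\big(r_{-j}\in B_{-j}\text{ and $r$ wins against }r_{-j}\big)=0.
\]
\end{Alemma}

\begin{proof}
If $B_1$ is empty, take $j=2$. Otherwise suppose the claim fails for $j=1$.
Then the sets $\{r_2\in B_2:\beta(r_1,r_2)=\oplus\}$, for $r_1\in B_1$, all
have probability at least some $q>0$. They shrink as $r_1$ falls, so their
intersection equals the intersection along a weakly decreasing sequence in
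$B_1$. It therefore has probability at least $q$ and is nonempty. A report in
it wins against no report in $B_1$, so the claim holds for $j=2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:indiff}]
For $t\in T$ define the slack $D_j(t)=v_j+c_j(t)-F_{-j}(t)$. By
\eqref{eq:high}, any level $t'\in(t,X]$ gives sender $j$ at least
$F_{-j}(t)-c_j(t')$. Letting $t'\downarrow t$ shows that $D_j(t)\ge0$. Level
$t$ itself gives him at most $F_{-j}(t)-c_j(t)$, so it is not a best reply if
$D_j(t)>0$.

I first show that at each $t\in T$ at least one slack is zero. Each sender
plays a best reply almost surely. Lemma~\ref{lem:bottom}, applied to the sets
of all best replies, thus gives a sender $i$ with $v_i=0$. Hence
$F_{-i}(t)\le c_i(t)<1$, so sender $-i$ has a best reply of level above $t$.
Now apply Lemma~\ref{lem:bottom} to the sets of best replies of level above
$t$. For some $j$ and every $q>0$, sender $j$ has a best reply that costs more
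than $c_j(t)$ and wins with probability at most $F_{-j}(t)+q$. Thus
$v_j\le F_{-j}(t)-c_j(t)$, that is, $D_j(t)=0$.

Suppose now that $D_j(t)>0$ for some $j$ and $t\in T$. By right-continuity,
$D_j>0$ on an interval $[t,t']\subset T$ with $t'>t$. Sender $j$ has no best
reply there, so $F_j(t')=F_j(t)$ and
\[
D_{-j}(t')=D_{-j}(t)+c_{-j}(t')-c_{-j}(t)>0.
\]
Both slacks are then positive at $t'$, a contradiction. This proves
\eqref{eq:indiff}.

Finally, let $m\in T$. Only the trailing sender has undominated lies of level
at most $m$. By \eqref{eq:high} these lose surely, and so are not used, except
possibly level $m$ for sender 1 when $\theta<0$. In that case
$F_2(m)=v_1+c_1(m)>0$, so the truth is a best reply for sender 2 and
$v_2=\Pr(t_1<m)$. But \eqref{eq:indiff} gives $v_2=F_1(m)$. Hence
$\Pr(t_1=m)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:senders}}

Monotonicity of payoffs and costs in the state gives
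\begin{equation}\label{eq:reach}
c_\ell(\bar r)\le1\le c_{-\ell}(\bar r)\qquad\text{for }\theta\in J,
\end{equation}
since both costs equal $1$ at $\theta=0$.

\medskip\noindent\emph{Part i).} Let $\theta>0$ be uncontested. Sender 1
reports at least $\theta$, so a truthful sender 2 induces $\oplus$. If
$u_2(\theta)\ge0$, sender 2 gains nothing by lying. If $u_2(\theta)<0$, he can
change the decision only with a level above $\min\{\theta,\bar r\}$, which
costs more than $|u_2(\theta)|$. For $\theta<\bar r$ this holds because the
state is uncontested. For $\theta\ge\bar r$ it holds because
$C_2(\ur,\theta)>|u_2(0)|\ge|u_2(\theta)|$. So the truth is sender 2's only
best reply, and against it the truth is sender 1's only best reply.

For $\theta<0$, exchange the senders. The one difference is that sender 1 wins
ties. If $\theta\in J$ and $c_1(m)=1$, truthful reporting is still an
equilibrium but need not be the only one. This occurs in at most one state,
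because $c_1(m)=C_1(s^{-1}(\theta),\theta)/u_1(\theta)$ is strictly decreasing
on the negative part of $J$.

\medskip\noindent\emph{Part ii).} By \eqref{eq:reach}, $M$ exists and
$T=[m,M)$. In any equilibrium, letting $t\uparrow M$ in \eqref{eq:indiff} gives
$v_j\le1-c_j(M)$ for both senders. In particular $v_{-\ell}=0$. The trailing
sender never exceeds $M$, since doing so costs more than $1$. By
\eqref{eq:high}, the leader then wins surely with any level above $M$, so
$v_\ell=1-c_\ell(M)$. Lemma~\ref{lem:indiff} now yields \eqref{eq:strat} and
places the masses $F_j(m)$ on the truth.

Conversely, \eqref{eq:strat} defines probability distributions, by
\eqref{eq:reach}. Against them, the truth and every level in $(m,M]$ give
sender $j$ exactly $1-c_j(M)$. Level $m$ gives no more, levels above $M$ give
less, and lies below $m$ lose surely. The strategies are therefore mutual best
replies.\qed

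\subsection{Proof of Theorem~\ref{th:main}}

Suppose that an adversarial equilibrium exists, and write $u=u_{dm}$.

\begin{step}\label{step:swing}
The rule is a swing rule on some $[0,X]$, with $[0,X]\times[s(X),0]\subset R$
and $U(t,s(t))=0$ for $t\in[0,X]$.
\end{step}

\begin{proof}
By (sM), $U$ is continuous and strictly increasing along horizontal and
vertical segments in $R$. Fix $y\in(\ur,0)$. Since $U(0,y)<U(0,0)=0$, there is
$X\in(0,\bar r)$ with $U(X,y)<0$. For $t\in[0,X]$ we have $U(t,y)<0\le U(t,0)$,
so $U(t,\cdot)$ has a unique zero $s(t)$ in $(y,0]$. The function $s$ is
strictly decreasing and $s(0)=0$. It takes every value $r_2\in[s(X),0]$,
because $U(0,r_2)\le0\le U(X,r_2)$, and so it is continuous. By (wM), the rule
is monotone and $U(t,r_2)\ge0$ exactly when $r_2\ge s(t)$.
\end{proof}

Costs are continuous and $|u_1|,|u_2|$ are bounded away from zero near
$\theta=0$. We can therefore fix $b\in(0,X)$ so small that every state in
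$[s(b),b]$ lies in $J$ and has $c_1(b)<1$ and $c_2(b)<1$. Put $a=b/2$ and
\[
\delta=\min\big\{-U(a/2,s(a)),\;U(a,s(a/2))\big\},
\]
which is positive by Step~\ref{step:swing} and (sM). For $\eta\in(0,a/2)$ let
\[
I=[s(\eta),\eta],\qquad A_j=\{0<t_j\le\eta,\ a<t_{-j}\le b\}.
\]
By (wM),
\begin{equation}\label{eq:margin}
U\le-\delta\text{ on }A_1,\qquad U\ge\delta\text{ on }A_2.
\end{equation}
On $[s(b),b]$ define $w=f/|u_1u_2|$ and
\[
K_1(\theta)=C_1(b,\theta)-C_1(a,\theta),\qquad
K_2(\theta)=C_2(s(b),\theta)-C_2(s(a),\theta).
\]
None of $\delta,w,K_1,K_2$ depends on $\eta$.

\begin{step}\label{step:lik}
In states outside $I$, both events have probability zero. For
$\theta\in I\setminus\{0\}$,
\begin{align*}
f(\theta)\Pr(A_1\mid\theta)&\ge K_1(\theta)\,C_2(s(\eta),\theta)\,w(\theta),
&&\text{with equality if }\theta<0,\\
f(\theta)\Pr(A_2\mid\theta)&\ge K_2(\theta)\,C_1(\eta,\theta)\,w(\theta),
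&&\text{with equality if }\theta>0.
\end{align*}
\end{step}

\begin{proof}
If $\theta>\eta$, then $r_1\ge\theta>\eta$, which excludes $A_1$. Any
$r_2\in[s(\eta),0)$ then induces $\oplus$, as the truth does for free. This
excludes $A_2$. If $\theta<s(\eta)$, then $r_2\le\theta<s(\eta)$, which
excludes $A_2$. Any $r_1\in(0,\eta]$ then induces $\ominus$, as the truth does
for free. This excludes $A_1$.

For $\theta\in I$ we have $m\le\eta$ and $[m,b]\subset T$.
Lemma~\ref{lem:indiff} gives
\[
\Pr(a<t_{-j}\le b\mid\theta)=c_j(b)-c_j(a)=K_j(\theta)/|u_j(\theta)|.
\]
Let $\theta\ne0$. If $j$ is the leader, his level is at least $m>0$, so
\[
\Pr(0<t_j\le\eta\mid\theta)=F_j(\eta)=v_{-j}+c_{-j}(\eta)\ge c_{-j}(\eta).
\]
If $j$ trails, his truthful level is negative, his lies exceed $m$, and
$c_{-j}(m)=0$, so
\[
\Pr(0<t_j\le\eta\mid\theta)=F_j(\eta)-F_j(m)=c_{-j}(\eta).
\]
The reports are independent given the state. Multiplying these probabilities
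gives the claim.
\end{proof}

\begin{step}
For small $\eta$, the integral $\int_I uw\,d\theta$ is both negative and
positive.
\end{step}

\begin{proof}
By \eqref{eq:bayes} and \eqref{eq:margin},
$\mathbb E[(u+\delta)\mathbf 1_{A_1}]\le0\le\mathbb E[(u-\delta)\mathbf 1_{A_2}]$.
The first bound in Step~\ref{step:lik} can be strict only for $\theta>0$, where
$u+\delta>0$. The second can be strict only for $\theta<0$, where $u-\delta<0$.
Hence
\[
\int_I(u+\delta)K_1\,C_2(s(\eta),\theta)\,w\,d\theta\;\le\;0\;\le\;
\int_I(u-\delta)K_2\,C_1(\eta,\theta)\,w\,d\theta .
\]
Each $K_j$ is continuous with $K_j(0)>0$, and $u$ is bounded near zero. Choose
$\eta$ so small that, throughout $I$,
\[
(u+\delta)\frac{K_1}{K_1(0)}>u>(u-\delta)\frac{K_2}{K_2(0)}.
\]
The interval $I$ has positive prior probability, and both costs are positive in
its interior. It follows that
\[
\int_I u\,C_2(s(\eta),\theta)\,w\,d\theta\;<\;0\;<\;
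\int_I u\,C_1(\eta,\theta)\,w\,d\theta .
\]
On $I$, the function $C_2(s(\eta),\cdot)$ is increasing and $C_1(\eta,\cdot)$
is decreasing. Since $u(\theta)$ has the sign of $\theta$ for $\theta\ne0$,
\[
u(\theta)C_2(s(\eta),\theta)\ge u(\theta)C_2(s(\eta),0),\qquad
u(\theta)C_1(\eta,\theta)\le u(\theta)C_1(\eta,0).
\]
Therefore
\[
C_2(s(\eta),0)\int_I uw\,d\theta\;<\;0\;<\;C_1(\eta,0)\int_I uw\,d\theta ,
\]
and both constants are positive.
\end{proof}

This contradiction proves Theorem~\ref{th:main}.\qed

\end{document}
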